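\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage{enumerate}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bD}{{\mathbb D}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\sB}{{\mathsf B}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\tA}{\tilde A}
\newcommand{\tB}{\tilde B}
\newcommand{\tF}{\tilde F}
\newcommand{\tR}{\tilde R}
\newcommand{\tS}{\tilde S}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fil}{Fil}

\newtheorem*{theo}{Theorem}
\newtheorem{Th}{Theorem}
\newtheorem{lm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remarks}[lm]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[The Fontaine-Laffaille structure by descent]
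{The Fontaine-Laffaille structure on the periodic cyclic homology,
by descent from the perfection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a smooth algebra over a perfect field of odd characteristic $p$,
and let $A$ be a smooth and proper DG algebra over $R$. Petrov, Vaintrob and
Vologodsky proved that, if $HH_m(A/R)=0$ for $|m|\geq p-2$, a lifting of $A$
modulo $p^2$ makes $HP_*(A/R)$, with its Hodge filtration and Gauss-Manin
connection, a relative Fontaine-Laffaille module. We give a short proof, which
needs the vanishing only for $|m|\geq p$. The Frobenius isomorphism is first
constructed over the perfection of $R$, where there is no connection to keep
track of. One identity in the second Hochschild homology group of a
commutative ring then shows both that it descends to $R$ and that it is
horizontal.
\end{abstract}

\maketitle

\section{Introduction}

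In characteristic $p$, the de Rham cohomology of a liftable smooth proper
family of small dimension can be rebuilt, together with its connection, from
the Hodge cohomology and the Kodaira-Spencer operator (\cite{fa}, Th.~6.2).
Petrov, Vaintrob and Vologodsky (\cite{pvv}, Th.~1) proved the same for the
periodic cyclic homology of a family of DG algebras. Their theorem has since
been applied to the quantum connection (\cite{ps}). Most of the work in their
proof goes into carrying a connection through each stage of Kaledin's
construction of the non-commutative Cartier isomorphism. We show that this
work can be avoided. Any natural and multiplicative Frobenius map interacts
with the connection in a way that is dictated by its values on degree two
classes of commutative rings, and these values are easy to compute.

\subsection{Relative Fontaine-Laffaille modules.}\label{ssFL}
Throughout, $k$ is a perfect field of characteristic $p>2$, $R$ is a smooth
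finitely generated $k$-algebra, and $\Omega=\Omega^1_{R/k}$. We fix a flat
lifting $\tR$ of $R$ over $W_2(k)$ and an endomorphism $\tF$ of $\tR$ lifting
the Frobenius $F$. An additive map $f$ is \emph{$p$-linear} if
$f(rx)=r^pf(x)$. The $p$-linear map $\zeta=\frac1p\tF^*:\Omega\to\Omega$ is
given by
\begin{equation}\label{zeta}
\zeta(dr)=r^{p-1}dr+dr',\qquad\text{where }
\tF(\tilde r)=\tilde r^{\,p}+pr'
\end{equation}
for a lifting $\tilde r$ of $r$.

The inverse Cartier transform $\cC^{-1}_{(\tR,\tF)}(E,\theta)$ of a Higgs
module $\theta:E\to E\otimes_R\Omega$ is $F^*E$ with the connection
$\nabla_{can}+(F^*\otimes\zeta)(\theta)$. Thus a horizontal map from it to a
module with connection $(V,\nabla)$ amounts to a $p$-linear map $\phi:E\to V$
with
\begin{equation}\label{horizontal}
\nabla\circ\phi=(\phi\otimes\zeta)\circ\theta .
\end{equation}
Let $V$ be a finitely generated $R$-module with an integrable connection and a
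finite decreasing filtration $\cF$ such that
$\nabla\cF^i\subset\cF^{i-1}\otimes\Omega$. A \emph{Fontaine-Laffaille
structure} on $V$ is a horizontal isomorphism
$\cC^{-1}_{(\tR,\tF)}(\Gr_\cF V,\Gr_\cF\nabla)\iso(V,\nabla)$
(\cite{fa}, \S2; \cite{ov}, \S4.6).

\subsection{The Gauss-Manin connection and the Hodge filtration.}\label{ssGM}
Let $A$ be a DG algebra over $R$, which we may take to be semi-free. We assume
that $A$ is \emph{smooth and proper}, that is, perfect both as a bimodule and
as a complex of $R$-modules. Let $(C(A/R),b,\sB)$ be its normalized Hochschild
complex. The periodic cyclic complex is $(C(A/R)((u)),b+u\sB)$, where $u$ has
homological degree $-2$. Put
$$H_m=HH_m(A/R),\qquad V_m=HP_m(A/R).$$
The $R$-module $\bigoplus_m H_m$ is finitely generated. The subcomplexes
$u^iC(A/R)[[u]]$ define the Hodge filtration $\cF$ on $V_*$ and the spectral
sequence
\begin{equation}\label{ss}
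E_1=H_*[u^{\pm1}]\Rightarrow V_* .
\end{equation}

Choose a connection $\nabla'$ on the free graded algebra underlying $A$ that
is a derivation of the product. Then $\kappa=[\nabla',d]$ is an $R$-linear
derivation $A\to A\otimes_R\Omega$ commuting with $d$. It represents the
Kodaira-Spencer class. A derivation $D$ of a DG algebra that commutes with $d$
acts on Hochschild chains by the Lie derivative $\cL_D$. There are also
operators $e_D$ (the interior product) and $E_D$, given by universal formulas
in which $D$ occurs once, such that $\iota_D=e_D+uE_D$ satisfies the Cartan
formula (\cite{ge}; \cite{lo}, \S4.1):\footnote{This fixes the sign of $e_D$.
The other convention replaces $u$ by $-u$ in (\ref{higgs}).}
\begin{equation}\label{cartan}
[b+u\sB,\iota_D]=u\cL_D .
\end{equation}
The Gauss-Manin connection on $V_*$ is induced by Getzler's operator
\begin{equation}\label{getzler}
\nabla=\nabla'+u^{-1}\iota_\kappa .
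\end{equation}
It is integrable (\cite{ge}). By (\ref{getzler}) it lowers $\cF$ by at most
one step and acts on the first page of (\ref{ss}) as $u^{-1}e_\kappa$.

\subsection{Statement of the main result.}
A \emph{lifting} of $A$ is a DG algebra $\tA$ over $\tR$ with a
quasi-isomorphism $\tA\otimes^L_{\tR}R\simeq A$ of DG algebras over $R$.

\begin{Th}\label{main}
Let $A$ be a smooth and proper DG algebra over $R$ such that
\begin{equation}\label{bound}
HH_m(A/R)=0\quad\text{for } |m|\geq p ,
\end{equation}
and let $\tA$ be a lifting of $A$. Then (\ref{ss}) degenerates at $E_1$ and
yields an isomorphism of Higgs modules
\begin{equation}\label{higgs}
(\Gr_\cF HP_*(A/R),\Gr_\cF\nabla)\iso(HH_*(A/R)[u^{\pm1}],u^{-1}e_\kappa).
\end{equation}
Moreover, $\tA$ determines a Fontaine-Laffaille structure
$$\phi:\cC^{-1}_{(\tR,\tF)}(\Gr_\cF HP_*(A/R),\Gr_\cF\nabla)
\iso(HP_*(A/R),\nabla),$$
which commutes with $u$ and is functorial in $\tA$.
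\end{Th}

\begin{remarks}
\begin{enumerate}[(a)]
\item This is Theorem~1 of \cite{pvv}, with the bound $p-2$ relaxed to $p$.
The case $R=k$ goes back to Kaledin (\cite{k2}). We do not compare our $\phi$
with the isomorphism constructed in \cite{pvv}. Nor do we treat the separate
result of that paper on the co-periodic cyclic homology of arbitrary DG
algebras.
\item Mathew (\cite{ma}) used topological Hochschild homology to prove the
degeneration, and the projectivity of $H_*$, under (\ref{bound}). His theorem
does not involve the connection. Rezchikov (\cite{re}) relates the cyclotomic
Frobenius to the inverse Cartier transform for categories over
$\bZ[1/N][[x]]$ or $\bZ[1/N]((x))$ and large $p$, by means of liftings to
spherical coefficients.
\end{enumerate}
\end{remarks}

The images under $\phi$ of the modules $F^*H_{\leq m}[u^{\pm1}]$ form a finite
horizontal filtration of $V_*$, whose quotients carry the connection
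$\nabla_{can}$. Hence the $p$-curvature of $\nabla$ is nilpotent.

\subsection{An application: the local monodromy theorem.}
As observed in \cite{pvv}, this nilpotence has the following consequence in
characteristic $0$. We recall the deduction in \S\ref{sLMT}.

\begin{Th}[\cite{pvv}, Th.~3]\label{lmt}
Let $A$ be a smooth and proper DG algebra over the ring of functions on a
smooth connected affine curve $Y$ over $\bC$. At every point at infinity of
$Y$, the Gauss-Manin connection on the relative periodic cyclic homology of
$A$ is regular and has quasi-unipotent monodromy.
\end{Th}

\subsection{Proofs.}\label{ssproofs}
We state two auxiliary theorems and deduce Theorem~\ref{main} from them. From
now on, Hochschild complexes and tensor products of complexes are derived. We
view $HH(B/T)$ as a complex with a circle action, so that
$HP(B/T)=HH(B/T)^{tS^1}$; see \cite{ho} for the comparison with mixed
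complexes. The base is omitted when it is $\bF_p$, and $A_S$ stands for
$A\otimes_RS$. We use two standard facts. A perfect $\bF_p$-algebra $L$ has
zero cotangent complex, so $HH(L)=L$ and $HH(B)=HH(B/L)$ for every DG algebra
$B$ over $L$. On complexes with bounded homology, $(-)^{tS^1}$ commutes with
flat base change, by induction on the Postnikov filtration.

Let $T\to S$ be a surjection of commutative rings with kernel $J$. There is a
natural isomorphism $J/J^2\iso HH_2(S/T)$, written $x\mapsto\cl x$. For a DG
algebra $B$ over $S$ put
$$\bD_*(B/T)=\pi_*\bigl(HH(B/T)\otimes_{HH(S/T)}
\tau_{\leq2}HH(S/T)\bigr)^{tS^1},$$
and let $\rho:HP_*(B/T)\to\bD_*(B/T)$ be the natural map. Lemma~\ref{quot}
below gives $\bD_*(S/T)=(T/J^2)[u^{\pm1}]$. This ring acts on $\bD_*(B/T)$,
and $\rho(zv)=\rho(z)\rho(v)$ for $z\in HP_*(S/T)$.

Let $R_\infty=\varinjlim_FR$ be the perfection of $R$. It is faithfully flat
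over $R$, because $R$ is smooth. The ring $\varinjlim_{\tF}\tR$ is a flat
lifting of $R_\infty$ over $\bZ/p^2$, so it equals $W_2(R_\infty)$. We get a
flat map $\tR\to W_2(R_\infty)$ that carries $\tF$ to the Witt vector
Frobenius. In the notation of (\ref{zeta}), it therefore sends $\tilde r$ to
the Witt vector $(r,r')$.

The first theorem says nothing about connections.

\begin{Th}\label{frob}
Let $\tB$ be a DG algebra over $\bZ/p^2$ whose reduction $B$ satisfies
$THH_i(B)=0$ for $i<a$. There are additive maps
$$\Phi:HH_m(B)\to HP_m(B),\qquad m\leq a+2p-2,$$
independent of $a$ and natural in $\tB$, with the following properties.
\begin{enumerate}[(a)]
\item Suppose $\tB$ is an algebra over a commutative ring $\tS$, flat over
$\bZ/p^2$, with reduction $S$. Then $\Phi(zh)=\Phi(z)\Phi(h)$ for
$z\in HH_*(S)$ and $h\in HH_*(B)$, whenever the three terms are defined.
\item Suppose that such a ring $\tS$ is a quotient of $W(L)$, with $L$
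perfect, and write $S=L/J$. If the Witt vector $(x,y,\dots)$ maps to $0$ in
$\tS$, then
$$\rho\Phi\cl x=c\,u^{-1}y\quad\text{in }(L/J^2)[u^{\pm1}].$$
Here $c\in\bF_p^\times$ is a universal constant.
\item Let $\tA$ be as in Theorem~\ref{main}. For every commutative $R$-algebra
$S$ we have $THH_i(A_S)=0$ for $i<1-p$. For
$\tB=\tA\otimes_{\tR}W_2(R_\infty)$, the map $\Phi$ is $p$-linear over
$R_\infty$, and its $u$-linear extension
$$(H_*\otimes_RR_\infty)[u^{\pm1}]\to V_*\otimes_RR_\infty$$
is bijective.
\end{enumerate}
\end{Th}

The second theorem says nothing about Frobenius. Put $R^e=R\otimes_kR$, with
inclusions $p_1,p_2:R\to R^e$ and diagonal ideal $I$. We identify $\Omega$
with $I/I^2$ by $dr=p_2(r)-p_1(r)$. View $A$ as an $R^e$-algebra through
$R^e\to R$. Changing the base along $p_1$ and $p_2$ gives two maps
$$j_1,j_2:HH(A/R)\to HH(A/R^e).$$

\begin{Th}\label{diag}
Let $A$ be a smooth and proper DG algebra over $R$.
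\begin{enumerate}[(a)]
\item The map $\rho j_1$ extends to an isomorphism
$V_*\otimes_{R,p_1}R^e/I^2\iso\bD_*(A/R^e)$. Under it,
$\rho j_2(v)=v\otimes1+\nabla v$.
\item Assume (\ref{bound}). There are maps
$\theta:H_m\to H_{m-2}\otimes_R\Omega$ such that, if
$\theta(h)=\sum_\alpha h_\alpha\otimes dr_\alpha$, then
\begin{equation}\label{taylor}
j_2(h)=j_1(h)+\sum_\alpha\cl{dr_\alpha}\,j_1(h_\alpha)+\cdots .
\end{equation}
The dots stand for a finite sum of products
$\cl{dr_1}\cdots\cl{dr_n}\,j_1(h')$ with $n\geq2$ and $h'\in H_{m-2n}$. If
(\ref{ss}) degenerates at $E_1$, then $\theta=e_\kappa$.
\end{enumerate}
\end{Th}

Theorem~\ref{main} follows by applying $\Phi$ to (\ref{taylor}).

\begin{proof}[Proof of Theorem~\ref{main}]
Put
$$L=R_\infty\otimes_kR_\infty,\qquad J=IL,\qquad
S=L/J=R_\infty\otimes_RR_\infty,$$
and write $p_1,p_2$ also for the inclusions $R_\infty\to L$. The ring $L$ is
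perfect and faithfully flat over $R^e$. The ring
$\tS=W_2(R_\infty)\otimes_{\tR}W_2(R_\infty)$ is a flat lifting of $S$ and a
quotient of $W_2(L)=W_2(R_\infty)\otimes_{W_2(k)}W_2(R_\infty)$.

We have $A_S=A\otimes_{R^e}L$, and the complex defining $\bD_*(A/R^e)$ is
bounded (see (\ref{split})). Flat base change gives
$$\bD_*(A_S/L)=\bD_*(A/R^e)\otimes_{R^e}L=V_*\otimes_{R,p_1}L/J^2 .$$
This module contains $\bD_*(A/R^e)$, by faithful flatness. The two maps
$A_{R_\infty}\to A_S$ induce, on $HH_*$ and on $HP_*$, the $p_i$-linear
extensions of the $j_i$. We keep the name $j_i$ for these. Both maps lift to
$\tA\otimes_{\tR}W_2(R_\infty)\to\tA\otimes_{\tR}\tS$. Hence
$\Phi j_i=j_i\Phi$ in degrees $\leq p-1$, where $\Phi$ is defined by
Theorem~\ref{frob}(c).

\smallskip\noindent\emph{Step 1: the basic identity.}
Take $r,r'$ as in (\ref{zeta}). The Witt vector
$$(x,y,\dots)=p_2(r,r',0,\dots)-p_1(r,r',0,\dots)\in W(L)$$
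maps to $1\otimes\tilde r-\tilde r\otimes1=0$ in $\tS$. The addition law for
Witt vectors gives
$$x=p_2(r)-p_1(r),\qquad
y\equiv p_2(r')-p_1(r')+p_1(r)^{p-1}x\pmod{x^2}.$$
So $y=\zeta(dr)$ in $J/J^2$, and Theorem~\ref{frob}(b) reads
$$\rho\Phi\cl{dr}=c\,u^{-1}\zeta(dr).$$
Now map (\ref{taylor}) to $HH_m(A_S)$ and apply $\rho\Phi$. By
Theorem~\ref{frob}(a), the terms hidden in the dots go to zero, since each
acquires two factors from $J/J^2$. Thus, for $h\in H_m$,
\begin{equation}\label{basic}
\rho j_2\Phi(h)=\rho j_1\Phi(h)
+c\,u^{-1}\sum_\alpha\zeta(dr_\alpha)\,\rho j_1\Phi(h_\alpha).
\end{equation}

\smallskip\noindent\emph{Step 2: descent and horizontality.}
Modulo $J$, the $\rho j_i$ become the two standard maps
$V_*\otimes_RR_\infty\to V_*\otimes_RR_\infty\otimes_RR_\infty$. By
(\ref{basic}) they agree on $\Phi(h)$. Faithfully flat descent shows that
$\Phi(h)\in V_m$. Theorem~\ref{diag}(a) now turns (\ref{basic}) into
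$$\nabla\Phi(h)=c\,u^{-1}\sum_\alpha\Phi(h_\alpha)\otimes\zeta(dr_\alpha).$$
To remove $c$, define a $p$-linear map $\phi:H_*[u^{\pm1}]\to V_*$ by
$$\phi(u^ih)=c^{-\lfloor m/2\rfloor}u^i\,\Phi(h),\qquad h\in H_m .$$
Then
\begin{equation}\label{hor2}
\nabla\circ\phi=(\phi\otimes\zeta)\circ u^{-1}\theta .
\end{equation}
The linearization $F^*H_*[u^{\pm1}]\to V_*$ of $\phi$ becomes bijective over
$R_\infty$, by Theorem~\ref{frob}(c). So it is bijective.

\smallskip\noindent\emph{Step 3: degeneration.}
We may assume that $R$ is a domain. Set $u=1$ in (\ref{ss}). We get finitely
generated modules $E_r$ with differentials $d_r$, starting from
$E_1=H:=\bigoplus_mH_m$ and ending, after finitely many steps, with
$\Gr_\cF V$, where $V=V_0\oplus V_1$. By Step~2, $V\cong F^*H$. So all $E_r$
have the same rank, and the image of each $d_r$ is torsion. It therefore
suffices to show that $H$ is torsion free.

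Suppose it is not. Let $\fp$ be a minimal prime of the support of $H_{tors}$;
its height $n$ is positive. Let $\ell(E)$ denote the length of
$(E_{tors})_\fp$, so that $0<\ell(H)<\infty$. Since $d_r$ has torsion image,
$(E_{r+1})_{tors}$ is a subquotient of $(E_r)_{tors}$. Since the torsion
functor is left exact, $\ell(V)\leq\ell(\Gr_\cF V)$. Finally, $F$ is flat and
$F^*(R_\fp/\fp R_\fp)$ has length $p^n$. Together these give
$$p^n\ell(H)\leq\ell(F^*H)=\ell(V)\leq\ell(\Gr_\cF V)\leq\ell(H),$$
a contradiction.

So (\ref{ss}) degenerates, and (\ref{higgs}) follows from (\ref{getzler}).
Theorem~\ref{diag}(b) gives $\theta=e_\kappa$, so (\ref{hor2}) is the required
condition (\ref{horizontal}). The map $\phi$ is functorial because $\Phi$ is.
\end{proof}

Theorems~\ref{frob} and~\ref{diag} are proved in \S\ref{sFrob} and
\S\ref{sGM}, without appeal to any result of \cite{pvv}. We need neither the
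filtered Tate complex of $A^{\otimes p}$, with its connection and its
crystalline description, nor the co-periodic cyclic homology and its conjugate
filtration. We use instead the formal properties of $THH$ and its value on
$\bF_p$, listed in \S\ref{ssTHH}.

Several ingredients are borrowed. Lemmas~\ref{section} and~\ref{cartier}, and
with them Theorem~\ref{frob}(c), adapt Mathew's argument over a perfect field
(\cite{ma}, \S\S2--3). Theorem~\ref{diag}(a) is a variant of Kaledin's
description of the connection (\cite{k1}; see also \cite{pv}), and the chain
computation in \S\ref{ssGetz} follows \cite{pvv}, \S3.2. Semiperfect covers
are used to prove the Deligne-Illusie theorem in \cite{fm} and \cite{kp}, and
Theorem~\ref{frob}(b) is a first order form of the divided Frobenius on
$A_{crys}$ (cf.\ \cite{bms}, \S8). Length counts like that of Step~3 go back
to \cite{di} and \cite{fa}. Our contribution is to obtain the whole relative
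statement from the identity (\ref{basic}).

\section{The Frobenius map on the Hochschild homology}\label{sFrob}
In this section we construct $\Phi$ and prove Theorem~\ref{frob}.

\subsection{The Hochschild homology of a quotient ring.}\label{ssquot}
Let $x\in T$ be a non-zero-divisor. Resolve $T/x$ by the Koszul algebra
$K=T[\eta]/(\eta^2)$, with $d\eta=x$. The $E_\infty$-ring $HH((T/x)/T)$ is
represented by the normalized Hochschild complex of $K$ with the shuffle
product. This is the divided power algebra $K\cl\gamma$ on the cycles
$\gamma^{[n]}=1\otimes\eta^{\otimes n}$ of degree $2n$, and
\begin{equation}\label{koszul}
(b+u\sB)\eta=x+u\gamma .
\end{equation}

For any surjection $T\to S$ with kernel $J$, the Hochschild-Kostant-Rosenberg
filtration (\cite{bms}, \S2.2) gives $HH_1(S/T)=0$ and a natural $S$-linear
isomorphism $J/J^2\cong HH_2(S/T)$. We fix its sign by requiring
$\cl x=-\gamma$ in the universal case $T=\bZ[x]$, $J=(x)$.

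\begin{lm}\label{quot}
The unit map $T\to\bD_0(S/T)$ sends $x\in J$ to $u\cl x$ and induces an
isomorphism $(T/J^2)[u^{\pm1}]\iso\bD_*(S/T)$.
\end{lm}

\begin{proof}
The complex $\tau_{\leq2}HH(S/T)$ has homology $S$ in degree $0$ and $J/J^2$
in degree $2$. So $\bD_*(S/T)$ is even, and $\bD_0(S/T)$ is an extension of
$S$ by $u\,HH_2(S/T)$. The first claim holds in the universal case by
(\ref{koszul}), hence always. The second follows from it.
\end{proof}

\subsection{The splitting given by a lifting.}

\begin{lm}\label{section}
Let $\tB$ be a DG algebra over $\bZ/p^2$ with reduction $B$. The map
$HH_*(B/\bZ)\to HH_*(B)$ has a section $s$, which is natural in $\tB$ and
multiplicative in the sense of Theorem~\ref{frob}(a). The composition
$$HH_*(\tB/\bZ)\to HH_*(B)\xrightarrow{\ s\ }HH_*(B/\bZ)$$
is the map induced by $\tB\to B$.
\end{lm}

\begin{proof}
Put $\Lambda_n=HH((\bZ/p^n)/\bZ)$. On the models of \S\ref{ssquot}, the map
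$\Lambda_2\to\Lambda_1$ is given by $\eta\mapsto p\eta$ and
$\gamma^{[i]}\mapsto p^i\gamma^{[i]}$. Its composition with the
quasi-isomorphism $\Lambda_1\to\bF_p\cl\gamma$ kills $p$, $\eta$ and all
$\gamma^{[i]}$ with $i>0$. This gives a factorization
$$\Lambda_2\to\bF_p\to\Lambda_1$$
by maps of $E_\infty$-rings; the circle action plays no role here. The
composition $\bF_p\to\Lambda_1\to\bF_p$ is the identity. Applying
$HH(\tB/\bZ)\otimes_{\Lambda_2}(-)$, we obtain
$$HH(\tB/\bZ)\to HH(B)\xrightarrow{\ s\ }HH(B/\bZ)\to HH(B),$$
with the stated compositions. The map $s$ is natural and multiplicative
because it is extension of scalars along a fixed map of $E_\infty$-algebras
over $\Lambda_2$.
\end{proof}

\subsection{The cyclotomic Frobenius.}\label{ssTHH}
We use the following published results.
\begin{enumerate}[(T1)]
\item $THH$ is a symmetric monoidal functor from small idempotent complete
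stable $\infty$-categories to cyclotomic spectra. In particular there is a
natural, lax monoidal map $THH(B)\to THH(B)^{tC_p}$. For a commutative ring
$T$, the induced functor from $T$-linear categories to $THH(T)$-modules is
symmetric monoidal, and $THH(B)\otimes_{THH(T)}T=HH(B/T)$ compatibly with the
circle actions (\cite{ns}; \cite{ma}, \S2.2). If $pT=0$, the composition
$THH(T)\to THH(T)^{tC_p}\to T^{tC_p}$ is the $p$-th power map on $\pi_0$
(\cite{ns}, \S\S IV.1--IV.2).
\item $THH_*(\bF_p)=\bF_p[\sigma]$, where $\sigma$ has degree $2$ and maps to
$\cl p\in HH_2(\bF_p/\bZ)$ (B\"okstedt). The image of $\sigma$ in
$\pi_*THH(\bF_p)^{tC_p}$ is invertible (\cite{ns}, \S IV.4).
\item $\pi_*\bF_p^{tC_p}=\bF_p[u^{\pm1},\epsilon]/(\epsilon^2)$. For any
complex $X$ over $\bF_p$ with a circle action, the natural map
$X^{tS^1}\otimes_{\bF_p^{tS^1}}\bF_p^{tC_p}\to X^{tC_p}$ is an equivalence
(\cite{ns}, Lemma~IV.4.12, applied to $X$ and to $\bF_p$). Thus
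$\pi_*X^{tS^1}=(\pi_*X^{tC_p})/\epsilon$.
\item The smooth and proper $R$-linear categories are the dualizable ones. A
symmetric monoidal transformation between symmetric monoidal functors is an
equivalence on dualizable objects (see \cite{amn}, \S3 and Prop.~4.6).
\end{enumerate}

For a DG algebra $B$ over $\bF_p$, (T1) and (T3) give a natural multiplicative
map
$$\varphi:THH_*(B)\to\pi_*HH(B)^{tC_p}\to HP_*(B),$$
in which the second arrow is reduction modulo $\epsilon$. By (T2),
$\varphi(\sigma)=c\,u^{-1}$ for some $c\in\bF_p^\times$. This is the constant
of Theorem~\ref{frob}. By (T1) and (T2) there is a cofiber sequence
\begin{equation}\label{sigma}
THH(B)[2]\xrightarrow{\ \sigma\ }THH(B)\to HH(B).
\end{equation}
For a perfect ring $L$ it shows that $THH_*(L)=L[\sigma]$.

\begin{lm}\label{cartier}
If $A$ is smooth and proper over $R$, then $\varphi$ induces a bijection
$$THH_*(A_{R_\infty})[\sigma^{-1}]\to HP_*(A_{R_\infty}).$$
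\end{lm}

\begin{proof}
Write $L=R_\infty$. For a smooth and proper $R$-linear category $\cT$, (T1)
gives a map of $L^{tC_p}$-modules
\begin{equation}\label{monoidal}
THH(\cT_L)\otimes_{THH(L)}L^{tC_p}\to(HH(\cT/R)\otimes_RL)^{tC_p},
\end{equation}
which is a transformation of lax symmetric monoidal functors of $\cT$. The
source is symmetric monoidal. So is the target, because $HH(\cT/R)$ lies in
the thick subcategory generated by $R$ among complexes with a circle action.
Indeed, it has finitely many non-zero homology modules, the circle acts
trivially on each, and each is a perfect complex since $R$ is regular. By
(T4), the map (\ref{monoidal}) is an equivalence.

The Frobenius of $L$ is bijective, so $\pi_*L^{tC_p}$ is a free module on
$1,\epsilon$ over $THH_*(L)[\sigma^{-1}]$. Taking homotopy groups in
(\ref{monoidal}) and reducing modulo $\epsilon$ gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{frob}.}
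On homotopy groups, $THH(\bF_p)\to HH(\bF_p/\bZ)$ is the map from the
polynomial algebra to the divided power algebra on a class of degree $2$. It
is bijective in degrees $<2p$, so the fiber is $(2p-1)$-connective. Tensoring
with $THH(B)$ over $THH(\bF_p)$, we find that
$$THH_m(B)\iso HH_m(B/\bZ)\qquad\text{for }m\leq a+2p-2 .$$
In this range we define $\Phi$ as the composition
$$HH_m(B)\xrightarrow{\ s\ }HH_m(B/\bZ)\cong THH_m(B)
\xrightarrow{\ \varphi\ }HP_m(B).$$
Each of the three maps is natural and multiplicative. This proves (a).

\begin{proof}[Proof of (b)]
The map $HH(W(L)/\bZ)\to W(L)$ is an equivalence modulo $p$. So $HH(-/\bZ)$
and $HH(-/W(L))$ agree on commutative $W(L)$-algebras killed by $p^2$.

Consider any pair $(L,J)$ of a perfect ring and an ideal, and put $S=L/J$. A
Witt vector $w=(x,y,\dots)$ with $x\in J$ defines a class
$$\cl w\in HH_2(S/W(L))=HH_2(S/\bZ)=THH_2(S).$$
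Put $f(w)=u\,\rho\varphi\cl w\in L/J^2$. In the situation of (b), the class
$\cl w$ comes from $HH_2(\tS/\bZ)$ and maps to $\cl x\in HH_2(S)$. Hence
$s\cl x=\cl w$, by Lemma~\ref{section}. It is thus enough to prove that
$$f(w)=cy$$
for all $(L,J)$ and $w$.

The map $f$ is additive and natural in $(L,J)$. By (T1) and (T2),
$$f(zw)=z_0^p\,f(w)\quad\text{for }z=(z_0,z_1,\dots)\in W(L),
\qquad f(p)=c .$$
Write $w=[x]+pz$, where $[x]$ is the Teichm\"uller representative. Then
$z_0^p=y$, so $f(w)=f([x])+cy$.

It remains to see that $f([x])=0$. By naturality we may take
$L=\bF_p[x^{1/p^\infty}]$ and $J=(x)$. Then $f([x])$ is a finite sum
$\sum g_ix^i$, with $g_i\in\bF_p$ and $0\leq i<2$. Compute $f([tx])$ for the
pair $(\bF_p[x^{1/p^\infty},t^{1/p^\infty}],(x))$ in two ways: by naturality
under $x\mapsto tx$, and as $f([t][x])$. We get
$$\sum g_it^ix^i=t^p\sum g_ix^i \pmod{x^2}.$$
Since $i<2<p$, every $g_i$ is zero.
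\end{proof}

\begin{proof}[Proof of (c)]
By (T1) and (T4), $THH(A)$ is a dualizable, hence perfect, module over the
connective ring $THH(R)$. So it is bounded below. Its lowest non-zero homotopy
group is unchanged by the functor $(-)\otimes_{THH(R)}R$, which takes it to
$HH(A/R)$. By (\ref{bound}), $THH(A)$ is $(1-p)$-connective. The same then
holds for $THH(A_S)=THH(A)\otimes_{THH(R)}THH(S)$.

Now let $B=A_{R_\infty}$. By flat base change, $HH_*(B)=H_*\otimes_RR_\infty$
and $HP_*(B)=V_*\otimes_RR_\infty$. The first module vanishes in degrees above
$p-1=(1-p)+2p-2$. So $\Phi$ is defined on all of it, and is $p$-linear by (a)
and (T1). Moreover, $s$ is a section of $THH_*(B)\to HH_*(B)$ in every degree.
The long exact sequence of (\ref{sigma}) therefore splits, and, as $THH(B)$ is
bounded below,
$$THH_*(B)=s(HH_*(B))\otimes_{\bF_p}\bF_p[\sigma].$$
Since $\varphi(\sigma^is(h))=c^iu^{-i}\Phi(h)$, bijectivity follows from
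Lemma~\ref{cartier}.
\end{proof}

\section{The Gauss-Manin connection and the diagonal}\label{sGM}
In this section we prove Theorem~\ref{diag}. We write $M=HH(A/R)$ and regard
$R^e$ as an $R$-algebra through $p_1$.

\subsection{The Hochschild homology relative to $R^e$.}\label{ssRe}
The ideal $I$ is locally generated by a regular sequence. So $HH(R/R^e)$ is
locally a tensor product of the algebras $K\cl\gamma$ of \S\ref{ssquot}, and
its homology is locally the divided power algebra on $\Omega$, placed in
degree $2$. In particular, the odd homology vanishes, the modules
$\Gamma^n:=HH_{2n}(R/R^e)$ are projective, and for $n<p$ the module $\Gamma^n$
is spanned by the products $\cl{dr_1}\cdots\cl{dr_n}$.

As an $R^e$-algebra, $A$ equals $(A\otimes_RR^e)\otimes_{R^e}R$. By the
K\"unneth formula, $j_1$ extends to an equivariant equivalence
\begin{equation}\label{kunneth}
M\otimes_RHH(R/R^e)\iso HH(A/R^e).
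\end{equation}
Put $Q=\tau_{\leq2}HH(R/R^e)$. The maps $R\xrightarrow{p_1}Q\to R$ split $Q$
as $R\oplus\Omega[2]$, with trivial circle action on both summands. Hence
\begin{equation}\label{split}
N:=HH(A/R^e)\otimes_{HH(R/R^e)}Q=M\otimes_RQ=M\oplus(M\otimes_R\Omega)[2].
\end{equation}
With Lemma~\ref{quot}, this gives
$$\bD_*(A/R^e)=V_*\otimes_R\pi_0Q^{tS^1}=V_*\otimes_{R,p_1}R^e/I^2,$$
which is the first assertion of (a). Both $j_1$ and $j_2$ are sections of the
natural map $HH(A/R^e)\to M$. So $\rho j_1$ and $\rho j_2$ agree modulo $I$.

\subsection{Comparison with Getzler's formula.}\label{ssGetz}
Let $A'=A\otimes_{R,p_2}R^e$. The maps $A'\to A$ and $p_1:R\to R^e$ give the
left square below.
\[
\begin{tikzcd}
HH(A'/R)\arrow[r]\arrow[d]&HH(A'/R^e)\arrow[d]\\
HH(A/R)\arrow[r,"j_1"]&HH(A/R^e)
\end{tikzcd}
\qquad
\begin{tikzcd}
X\arrow[r,"\mu"]\arrow[d,"\pi"']&M\otimes_{R,p_2}R^e/I^2\arrow[d,"j_2"]\\
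M\arrow[r,"j_1"]&N
\end{tikzcd}
\]
Filter $R^e$ and $A'$ by the powers of $I$, and filter $R$ and $A$ trivially.
The left square is then a square of filtered complexes with circle action. Its
quotient by $\Fil^2$ is the right square, where $X=C(A'/R)/\Fil^2$ and $j_2$
is extended $R^e$-linearly. To identify the lower right corner, note that
$\eta$ and $\gamma$ have filtration degree one in the local Koszul models.
Thus $\Gr^nHH(R/R^e)=\Gamma^n[2n]$ and $HH(R/R^e)/\Fil^2=Q$, and we apply
(\ref{kunneth}).

We now write down a section of $\pi$ on periodic chains. The map
$$g:A\to A'/I^2A',\qquad g(a)=a\otimes1-\nabla'a,$$
is a homomorphism of graded $R$-algebras, by the two Leibniz rules for
$\nabla'$. It satisfies $dg-gd=\kappa$. Applying $g$ to each tensor factor
gives a map $g:C(A/R)\to X$ with $\pi g=1$ and $\mu g=1-\nabla'$.

The subcomplex $\Fil^1X$ is the part linear in $\Omega$ of the Hochschild
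complex of the trivial square-zero extension $A\oplus(A\otimes_R\Omega)$.
Extend $\kappa$ to a derivation of this DG algebra, equal to zero on the
second summand. Then $\cL_\kappa$ and $\iota_\kappa$ map $C(A/R)((u))$ to
$\Fil^1X((u))$, and $dg-gd=\kappa$ gives $[b+u\sB,g]=\cL_\kappa$. By
(\ref{cartan}),
$$G=g-u^{-1}\iota_\kappa:C(A/R)((u))\to X((u))$$
is a map of complexes. We have $\pi G=1$ and, by (\ref{getzler}),
$\mu G=1-\nabla$.

Evaluating the right square on $G(v)$, for $v\in V_*$, gives
$$\rho j_1(v)=\rho j_2(v)-\rho j_2(\nabla v).$$
Since $\rho j_1$ and $\rho j_2$ agree modulo $I$, their linear extensions
agree on $V_*\otimes_RI/I^2$. Hence
$\rho j_2(v)=\rho j_1(v\otimes1+\nabla v)$. This completes the proof of
(a).\qed

\subsection{Proof of Theorem~\ref{diag}(b).}
By (\ref{kunneth}),
$$HH_m(A/R^e)=\bigoplus_{n\geq0}H_{m-2n}\otimes_R\Gamma^n .$$
For $h\in H_m$, the component of $j_2(h)$ with $n=0$ is $h$. Define
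$\theta(h)$ to be the component with $n=1$. By (\ref{bound}), both $H_m$ and
$H_{m-2n}$ can be non-zero only if $n<p$. In that range $\Gamma^n$ is spanned
by products, which gives (\ref{taylor}).

In terms of (\ref{split}), the map $j_2:M\to N$ has the form $(1,\vartheta)$,
where $\vartheta:M\to(M\otimes_R\Omega)[2]$ is $k$-linear and equivariant. So
$\vartheta$ induces a morphism of Hodge-to-de Rham spectral sequences. On the
first page it is $\theta$. On the abutment it is $u\nabla$, by part (a) and
the relation $dr=u\cl{dr}$ of Lemma~\ref{quot}. If (\ref{ss}) degenerates, it
follows that $\theta=\Gr_\cF(u\nabla)$. By (\ref{getzler}) this is
$e_\kappa$.\qed

\section{The local monodromy theorem}\label{sLMT}
In this section we deduce Theorem~\ref{lmt} from Theorem~\ref{main}, along the
lines of \cite{katz} and \cite{pvv}, \S4.

\subsection{Katz's theorem.}
We use the following criterion (\cite{katz}, \S13).

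\begin{theo}[Katz]
Let $Z\subset\bC$ be a finitely generated subring, and let $Y_Z$ be a smooth
curve over $Z$ with geometrically connected generic fiber. Let $V$ be a vector
bundle on $Y_Z$ with a $Z$-linear connection. Suppose there is an integer
$\nu$ such that, for each prime $p$, the bundle $V/p$ has a horizontal
filtration of length at most $\nu$ whose quotients have zero $p$-curvature.
Then, on the generic fiber, the connection has regular singularities and
quasi-unipotent local monodromy.
\end{theo}

\subsection{Proof of Theorem~\ref{lmt}.}
A smooth and proper DG algebra over a filtered colimit of rings is defined at
a finite stage (\cite{to}). So $A$ comes from a smooth and proper DG algebra
$B$ over the ring $O$ of functions on a smooth affine model $Y_Z$ of $Y$.
Choose $n\geq2$ with $HH_m(B/O)=0$ for $|m|>n$.

The conclusion depends only on the connection at the generic point of $Y$, so
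we may localize $Z$ and $O$. We may thus assume that $Z$ is smooth over
$\bZ[1/n!]$ and that $HH_*(B/O)$ and $HP_*(B/O)$ are free. As in the proof of
Lemma~\ref{cartier}, $HH(B/O)$ lies in the thick subcategory generated by $O$.
Hence both homologies commute with base change. So does the connection, by
(\ref{getzler}).

For $p\leq n$ we have $O/p=0$. For $p>n$, apply Theorem~\ref{main} with
$k=\bF_p$, $\tR=O/p^2$ and $\tA=B\otimes_O\tR$; a Frobenius lifting exists
because $\tR$ is smooth over $\bZ/p^2$. The filtration described after
Theorem~\ref{main} satisfies Katz's hypothesis with $\nu=2n+1$.\qed

\end{document}
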